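# On the posterior distribution of random means under heavy tails and outliers

Claude

*Autonomous unpublished manuscript*

Much is known about the exact and the limiting posterior distribution of means of random probability measures, but little about its accuracy in finite samples. For the Dirichlet process, and for every homogeneous normalized random measure with independent increments (NRMI), heavy tails make this accuracy poor. We introduce a conjugate class of priors, obtained by tilting the Dirichlet process with a negative power of a scale functional, and show that their posteriors are exact random trimmings of the Dirichlet posterior. For a suitable prior in this class, the ordinary posterior of a mean in a Hilbert space attains the optimal sub-Gaussian rate, for every law with finite covariance and under adversarial contamination. We extend this result to arbitrary classes of functions and to the extended gamma NRMI. We also prove a functional Bernstein–von Mises theorem that tolerates a growing number of outliers.

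*Keywords:* adversarial contamination; Bayesian nonparametrics; Bernstein–von Mises theorem; Dirichlet process; means of random probability measures; normalized random measures; sub-Gaussian estimation

## 1. Introduction

The Bayesian nonparametric way to estimate a mean is to place a prior on the unknown distribution $\tilde P$ and report the posterior law of $\tilde P(g)=\int g\,\mathrm d\tilde P$. The theory of such random means began with Cifarelli and Regazzini [6] for the Dirichlet process. It was extended to NRMI's in [26] and remains active [10]. James, Lijoi and Prünster [14] found the exact posterior distribution of the mean of an NRMI, and closed their paper by raising the question of its frequentist behaviour. The answers obtained so far are asymptotic. They cover the Poisson–Dirichlet process [12, 13], the generalized gamma NRMI [31] and the extended gamma NRMI [11]. When these results are positive, they say that the posterior eventually behaves like that of the Dirichlet process.

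Meanwhile, it has become clear that the sample mean, on which the Dirichlet posterior is centred, is far from optimal in finite samples. With only a finite variance, its error at confidence $1-\delta$ can be of order $(n\delta)^{-1/2}$, whereas Catoni [5] achieved $\sqrt{\log(1/\delta)/n}$; see also [7, 16]. For a random vector with covariance $\Sigma$, when $k$ of the $n$ observations have been replaced by an adversary, the optimal error is of order

$$\sqrt{\frac{\operatorname{tr}\Sigma}{n}}+\sqrt{\frac{\|\Sigma\|\,(k+\log(1/\delta))}{n}}.\tag{1}$$

This is due to Lugosi and Mendelson [17, 18]. Versions for classes of functions are in [20, 24]. On the Bayesian side, heavy-tailed parametric likelihoods have long been known to reject remote outliers [23]. General guarantees, however, have been obtained by replacing Bayes' rule, with medians of posteriors [21], medians of log-likelihoods [22] or robust tests [1, 15]. We know of no published prior whose ordinary posterior attains (1) over all laws with finite covariance.

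This paper shows that such a prior exists. It is proper and conjugate, and it does not depend on the sample size. Its density with respect to the law of a Dirichlet process is proportional to

$$\bigl(\tau^2+\|\operatorname{Cov}P\|\bigr)^{-b}.$$

The rate (1) is not new. What is new is that Bayes' rule attains it, with no modification of the likelihood. This also gives a statistical reason for going beyond the Dirichlet process in the study of means: the extended gamma NRMI of [14] can be sub-Gaussian, and no homogeneous NRMI can.

Section 2 introduces the priors. Section 3.1 gives an exact representation of the posterior, and Section 3.2 gives general bounds for posterior means. Section 4 applies them to random vectors, to classes of functions, to NRMI's and to the Bernstein–von Mises theorem. All proofs are in the Appendix.

## 2. Preliminaries and basic definitions

Let $\mathbb X$ be a Polish space and $\mathbb M$ the space of finite measures on it. Write $|\mu|=\mu(\mathbb X)$ and $\mu(g)=\int g\,\mathrm d\mu$. For $\gamma\in\mathbb M$, let $\tilde\mu_\gamma$ be the gamma completely random measure with intensity $s^{-1}\mathrm e^{-s}\mathrm ds\,\gamma(\mathrm dx)$. Its total mass has the gamma law $\mathrm{Ga}(|\gamma|)$ and is independent of the Dirichlet process $\tilde\mu_\gamma/|\tilde\mu_\gamma|$, whose law we denote by $\mathscr D_\gamma$. Fix $\alpha=aP_0$, where $a>0$ and $P_0$ is a probability measure.

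**Definition 2.1.** *A* gauge *is a measurable map $V:\mathbb M\to[0,\infty]$ such that*

1. *$V(s\mu)=sV(\mu)$ for $s>0$;*
2. *$V(\mu)\le V(\mu')$ whenever $\mu\le\mu'$;*
3. *$\tau_0|\mu|\le V(\mu)\le\mu(\beta)$, for some $\tau_0>0$ and some finite measurable $\beta\ge0$ with $\alpha(\log(1+\beta))<\infty$.*

*For $b>0$, the* tilted Dirichlet prior *is the probability measure*

$$\Pi_{\alpha,b}(\mathrm dP)\propto V(P)^{-b}\,\mathscr D_\alpha(\mathrm dP).$$

By condition 3, $V$ is a.s. finite and bounded away from zero under $\mathscr D_\alpha$. The prior is therefore proper and equivalent to $\mathscr D_\alpha$. Conjugacy of the Dirichlet process shows that the posterior given $\mathbf Y=(Y_1,\dots,Y_n)$ is

$$\Pi_{\alpha_n,b},\qquad \alpha_n=\alpha+\sum_{i=1}^n\delta_{Y_i}.\tag{2}$$

We always use this version, which is defined for all data. From now on $\tilde P$ has law (2), $N=a+n$, and $\|Z\|_p$ is the $L^p$ norm of $Z$ conditional on the data.

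Let $\mathcal G$ be a countable class of measurable functions whose envelope $F=\sup_{\mathcal G}|g|$ is finite and satisfies $\alpha(\log(1+F))<\infty$. Put $d_{\mathcal G}(P,Q)=\sup_{\mathcal G}|P(g)-Q(g)|$ and

$$\eta=b/n.$$

We use two gauges, both with a parameter $\tau>0$:

$$V_2(\mu)=\tau^2|\mu|+\sup_{g\in\mathcal G}\inf_{\kappa\in\mathbb R}\mu\bigl((g-\kappa)^2\bigr),\qquad V_1(\mu)=\tau|\mu|+W(\mu),\tag{3}$$

where

$$W(\mu)=\sup_{g\in\mathcal G}\inf_I\bigl\{\eta\,|I|\,|\mu|+\mu\bigl(d(g,I)\bigr)\bigr\}.$$

Here $I$ ranges over compact intervals, $|I|$ is its length and $d$ is distance on the line. On probability measures, $V_2$ is $\tau^2$ plus the largest variance in the class. The functional $W$ is a form of the *resilience* of [27].

**Definition 2.2.** *A gauge is* $\eta$-stable *if, whenever $\lambda\le\mu$, $|\nu|\le\eta|\lambda|$ and $0<u\le1$,*

$$V(\mu+u\nu)\le2V(\mu)+2uV(\lambda+\nu).\tag{4}$$

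Linear gauges $\mu\mapsto\mu(\beta)$ are clearly $\eta$-stable. So are $V_1$ and $V_2$ when $\eta\le1/4$ (Lemma A.1).

For the frequentist analysis, let $X_1,\dots,X_n$ be i.i.d. from $P_{\rm tr}$, with empirical measure $P_n$. We call $\mathbf Y$ a *$k$-corruption* if $Y_i\ne X_i$ for at most $k$ indices. The indices and the new values may depend on $\mathbf X$ in any way.

Let $E_1,E_2,\dots$ be independent standard exponential variables, and let $D_n=\sum_{i\le n}E_i\delta_{X_i}/\sum_{i\le n}E_i$ be the Bayesian bootstrap of the clean sample. For $\mathcal G\subset L^1(P_{\rm tr})$, put $\bar g=g-P_{\rm tr}(g)$ and

$$R=\mathbb E\,d_{\mathcal G}(D_n,P_{\rm tr})=\frac1n\,\mathbb E\sup_{g}\Bigl|\sum_{i=1}^nE_i\bar g(X_i)\Bigr|,\qquad m_q=\sup_g\bigl(P_{\rm tr}(|\bar g|^q)\bigr)^{1/q}.$$

Throughout, $c$ is a fixed small universal constant, and $C$ is a universal constant that may change from line to line. The confidence level is $1-\mathrm e^{-t}$, and our basic condition is

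$$t\ge1,\qquad k+t\le cb,\qquad b\le cn.\tag{5}$$

## 3. Posterior distribution of means

### 3.1. A representation of the posterior

The first result is exact and holds for every gauge and all data.

**Theorem 3.1.** *If $b<N$, then $(N-b)\,\mathbb E[\tilde P\mid\mathbf Y]\le\alpha_n$. Moreover, on a suitable probability space,*

$$D=B\tilde P+(1-B)Q,\tag{6}$$

*where $D\sim\mathscr D_{\alpha_n}$, $B\sim\mathrm{Beta}(N-b,b)$ is independent of $\tilde P$, and $Q$ is a random probability measure.*

Thus a posterior draw is obtained from a draw of the Dirichlet posterior by deleting a random fraction of its mass, with mean $b/N$, and renormalizing. The gauge determines which mass is deleted. The amount deleted has the same law however extreme the data are.

### 3.2. Concentration of the posterior

The next result shows that the appropriate mass is deleted. The posterior scale is controlled by that of any large subsample, whatever the remaining observations may be.

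**Theorem 3.2.** *Let $100\le b\le n/100$ and let $V$ be $\eta$-stable. For some $S\subset\{1,\dots,n\}$, let $\gamma$ be either $\sum_{i\in S}\delta_{Y_i}$ or $\alpha+\sum_{i\in S}\delta_{Y_i}$, and suppose that $|\alpha_n-\gamma|\le b/100$. If*

$$\mathbb P\{V(\tilde\mu_\gamma)\le nv\}\ge\mathrm e^{-b},$$

*then $\|V(\tilde P)\|_{b/2}\le2\cdot10^4\,v$.*

We now pass from the scale to the means. The principle that a small perturbation of the sample with a small scale must have an accurate mean comes from robust statistics [8, 27]. For $q>1$, set

$$r_q=R+m_q\Bigl(\frac bn\Bigr)^{1-1/q}+m_{q\wedge2}\Bigl(\frac tn\Bigr)^{1-1/(q\wedge2)}.$$

**Theorem 3.3.** *Let $V$ be any gauge. Assume (5), $a\le b$ and $r_q<\infty$. With probability at least $1-\mathrm e^{-t}/2$ over $\mathbf X$, every $k$-corruption satisfies*

$$\|d_{\mathcal G}(\tilde P,P_{\rm tr})\|_t\le C\bigl(r_q+\|W(\tilde P)\|_{2t}\bigr).$$

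A bound $\|d_{\mathcal G}(\tilde P,P_{\rm tr})\|_t\le r$ has two consequences. The Bayes estimate $\mathbb E[\tilde P\mid\mathbf Y]$ is within $r$ of $P_{\rm tr}$, and the posterior gives mass at most $\mathrm e^{-t}$ to $\{d_{\mathcal G}(\tilde P,P_{\rm tr})>\mathrm er\}$.

## 4. Applications

### 4.1. Means of random vectors

Let $\mathbb X$ be a separable Hilbert space. Let $\mathcal G$ consist of the functions $\langle\cdot,e\rangle$, with $e$ in a countable dense subset of the unit ball. Then $V_2(P)=\tau^2+\|\operatorname{Cov}P\|$, with the operator norm, and the prior does not involve $n$. The following is our main result.

**Theorem 4.1.** *Let the prior be $\Pi_{\alpha,b}$ with gauge $V_2$, and assume (5) and $a\le cb$. Let $P_{\rm tr}$ be any law with finite second moment, with mean $m$ and covariance $\Sigma$. With probability at least $1-\mathrm e^{-t}$, every $k$-corruption satisfies*

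$$\Bigl(\mathbb E\Bigl[\Bigl\|\int x\,\tilde P(\mathrm dx)-m\Bigr\|^t\Bigm|\mathbf Y\Bigr]\Bigr)^{1/t}\le C\left(\sqrt{\frac{\operatorname{tr}\Sigma}{n}}+\sqrt{\frac{(\tau^2+\|\Sigma\|)\,b}{n}}\right).$$

Take $a\le1$, $t=\log(1/\delta)$, $b=(k+t)/c$ and $\tau^2\le\|\Sigma\|$. The bound is then the optimal rate (1). The parameter $\tau$ serves only to make the prior proper, and it may be arbitrarily small at no cost. The bound depends neither on the dimension nor on the prior guess $P_0$, however far $P_0$ is from the truth. Some dependence of the procedure on $\delta$ is unavoidable when the variance is unknown [7, Theorem 3.2].

### 4.2. Arbitrary classes of functions

The gauge $V_1$ covers general norms, infinite variances and higher moments. It depends on $n$ through $\eta$, but it does not depend on $q$.

**Theorem 4.2.** *Let the prior be $\Pi_{\alpha,b}$ with gauge $V_1$, and assume (5) and $a\le cb$. Let $q>1$ be such that $r_q<\infty$. With probability at least $1-\mathrm e^{-t}$, every $k$-corruption satisfies*

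$$\Bigl\|\sup_{g\in\mathcal G}|\tilde P(g)-P_{\rm tr}(g)|\Bigr\|_t\le C(\tau+r_q).$$

For $b$ of order $k+t$, this has the form of the bound of Oliveira and Resende [24] for trimmed means, whose dependence on $k$ and $t$ is minimax optimal. Their complexity term is $\mathbb E\,d_{\mathcal G}(P_n,P_{\rm tr})$, and ours is its Bayesian bootstrap analogue. The multiplier inequality [30, Lemma 2.9.1] gives $R\le C\max_{j\le n}\sqrt{j/n}\;\mathbb E\,d_{\mathcal G}(P_j,P_{\rm tr})$.

### 4.3. Homogeneous and extended gamma NRMI's

The usual priors do not have these properties, even without outliers and however their parameters are tuned.

**Proposition 4.1.** *Consider any homogeneous NRMI, or any two-parameter Poisson–Dirichlet process, on $\mathbb R$, with a non-atomic prior guess of mean zero. For every $n$ and every $\delta\le1/4$, there is a $P_{\rm tr}$ with second moment at most $1$ under which the Bayes estimate of the mean has error at least $\frac18\min\{1,(n\delta)^{-1/2}\}$ with probability at least $\delta$.*

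Non-homogeneity changes the picture. The extended gamma NRMI [14, Section 4.1] is the normalization of the completely random measure with intensity $s^{-1}\mathrm e^{-\beta(x)s}\mathrm ds\,\alpha(\mathrm dx)$.

**Proposition 4.2.** *Let the prior be the extended gamma NRMI with $\beta=\tau^2+g^2$, where $P_0(g^2)$ and $P_{\rm tr}(g^2)$ are finite. Assume (5) with $b=a$. With probability at least $1-\mathrm e^{-t}$, every $k$-corruption satisfies*

$$\|\tilde P(g)-P_{\rm tr}(g)\|_t\le C\sqrt{\frac an}\,\Bigl(\tau^2+P_{\rm tr}(g^2)+\frac anP_0(g^2)\Bigr)^{1/2}.$$

The explicit posterior law in [14, Proposition 4.1] is therefore sub-Gaussian and robust when the rate function is quadratic. Given the latent variable $U_n$ of [14], observation $Y_i$ has expected weight $1/(U_n+\tau^2+g(Y_i)^2)$ before normalization. This resembles the quadratic down-weighting of Lee and Valiant [16].

### 4.4. The Bernstein–von Mises theorem

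The finite-sample gains entail no loss of asymptotic efficiency.

**Theorem 4.3.** *Let $\mathcal G$ be $P_{\rm tr}$-Donsker, with $\alpha(F)<\infty$ and $P_{\rm tr}(F^q)<\infty$ for some $q\ge2$. Assume one of the following:*

(i) *$V$ is any gauge, $b$ is fixed and $\mathbf Y=\mathbf X$;*

(ii) *$V=V_1$ with parameters $b_n$ and $\tau_n$, $\mathbf Y$ is any $k_n$-corruption, and*

$$a+k_n+1\le cb_n,\qquad b_n=O\bigl(n^{(q-2)/(2q-2)}\bigr),\qquad\tau_n=o(n^{-1/2}).$$

*Then the posterior law of $\sqrt n(\tilde P-P_n)$ converges weakly in $\ell^\infty(\mathcal G)$, in probability, to the $P_{\rm tr}$-Brownian bridge. Moreover, $d_{\mathcal G}(\mathbb E[\tilde P\mid\mathbf Y],P_n)=o_P(n^{-1/2})$.*

In (ii), $P_n$ is the empirical measure of the unobserved clean sample. Equal-tailed credible intervals for a mean with positive variance therefore have asymptotically exact coverage and efficient length, despite the outliers. The exponent is the natural limit. Under a bounded $q$th moment, contamination forces a minimax error of order $(k/n)^{1-1/q}$ [20, 24], which exceeds $n^{-1/2}$ beyond this range.

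## 5. Concluding remarks

The results show that optimal behaviour under heavy tails and outliers can be obtained through the choice of prior alone. They have three limitations. The constants are large, and we have not tried to match the sharp ones known in dimension one [5, 16]. The posterior (2) has an explicit density with respect to a Dirichlet process, but we do not prove that it can be sampled in polynomial time in high dimension. Finally, we do not treat mixtures driven by these priors. Theorem 3.1 applies to them conditionally on the latent variables, which gives a starting point for that problem.

## Appendix

We use four standard tools. The $\varepsilon_i$ are independent random signs.

**(a)** *Symmetrization and contraction* [4, Chapter 11]. If $\psi$ is $1$-Lipschitz and $\psi(0)=0$, these give

$$\mathbb E\sup_g\Bigl|\sum_i\varepsilon_iE_i\psi(\bar g(X_i))\Bigr|\le4nR,\qquad\mathbb E\sup_g\Bigl|\sum_i\bigl\{E_i\psi(\bar g(X_i))-P_{\rm tr}(\psi(\bar g))\bigr\}\Bigr|\le8nR.$$

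Contraction is applied conditionally, to the maps $y\mapsto E_i\psi(y/E_i)$. By Jensen's inequality, both bounds also hold with each $E_i$ replaced by $1$.

**(b)** *Talagrand's inequality* [4, Chapter 12]. For a countable class with $|f|\le\ell$ and $P_{\rm tr}(f^2)\le s^2$, the variable $Z=\sup_f|\sum_i(f(X_i)-P_{\rm tr}(f))|$ is at most $C(\mathbb EZ+s\sqrt{nx}+\ell x)$ with probability at least $1-\mathrm e^{-x}$.

**(c)** *Concentration for the exponential measure* [3]. Let $\Phi$ be $L_2$-Lipschitz for the Euclidean norm and $L_1$-Lipschitz for the $\ell^1$ norm. For $p\ge1$, the $L^p$ norm of $\Phi(E_1,\dots,E_n)-\mathbb E\Phi$ is at most $C(L_2\sqrt p+L_1p)$.

**(d)** *Control by two points* [28, Theorem 3.1.1]. Let $A\subset\mathbb X^n$ have probability at least $\pi$. Outside an event of probability $\pi^{-2}2^{-j}$, there are $x',x''\in A$ such that $X_i\in\{x_i',x_i''\}$ for all but fewer than $j$ indices.

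**Lemma A.1.** *If $\eta\le1/4$, then $V_1$ and $V_2$ are $\eta$-stable.*

**Proof.** The terms proportional to total mass satisfy (4), so it suffices to treat a fixed $g$.

For $V_2$, take any $\kappa,\kappa'$ and put $A=\mu((g-\kappa)^2)$ and $A'=(\lambda+\nu)((g-\kappa')^2)$. Since $|\lambda|(\kappa-\kappa')^2\le2A+2\lambda((g-\kappa')^2)$,

$$\nu((g-\kappa)^2)\le2\nu((g-\kappa')^2)+2\eta|\lambda|(\kappa-\kappa')^2\le A+2A'.$$

Hence $(\mu+u\nu)((g-\kappa)^2)\le2A+2uA'$.

For $V_1$, take intervals $I,J$ and put $A=\eta|I||\mu|+\mu(d(g,I))$ and $A'=\eta|J||\lambda+\nu|+(\lambda+\nu)(d(g,J))$. We have

$$d(y,I)\le d(y,J)+|J|+d(I,J),\qquad d(I,J)\le d(y,I)+d(y,J).\tag{7}$$

Integrating the first inequality against $\nu$ and the second against $\lambda$ gives $\nu(d(g,I))\le A'+\eta\,\mu(d(g,I))$. Therefore

$$\eta|I||\mu+u\nu|+(\mu+u\nu)(d(g,I))\le(1+\eta)A+uA'.$$

In both cases, take infima and then the supremum over $g$. □

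**Proof of Theorem 3.1.** Let $\gamma$ be $\alpha_n$ plus finitely many unit atoms. Let $p_\gamma$ be the mean measure of $\Pi_{\gamma,b}$, and put $Z_\gamma=\mathbb E\,V(\tilde\mu_\gamma)^{-b}\in(0,\infty)$. By homogeneity, tilting the law of $\tilde\mu_\gamma$ by $V^{-b}$ produces a $\mathrm{Ga}(|\gamma|-b)$ total mass and an independent normalized measure with law $\Pi_{\gamma,b}$. The Mecke formula and monotonicity of $V$ then give

$$(|\gamma|-b)Z_\gamma\,p_\gamma(A)=\mathbb E\bigl[\tilde\mu_\gamma(A)V(\tilde\mu_\gamma)^{-b}\bigr]=\int_A\int_0^\infty\mathbb E\,V(\tilde\mu_\gamma+s\delta_x)^{-b}\,\mathrm e^{-s}\,\mathrm ds\,\gamma(\mathrm dx)\le Z_\gamma\,\gamma(A).$$

Thus $h_\gamma=\gamma-(|\gamma|-b)p_\gamma$ is a nonnegative measure of mass $b$. This proves the first assertion.

Draw $\tilde P$ and, given $\tilde P$, an i.i.d. sequence $\xi_1,\xi_2,\dots$ from it. With $\gamma_i=\alpha_n+\sum_{l\le i}\delta_{\xi_l}$, the law of $\xi_{i+1}$ given $\xi_1,\dots,\xi_i$ is $p_{\gamma_i}$. We interleave this sequence with a second sequence $(\zeta_j)$, using independent randomization. Suppose that $i$ terms of the first and $j$ terms of the second have been listed.

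- With probability $(N-b+i)/(N+i+j)$, list $\xi_{i+1}$.
- Otherwise, list a new point $\zeta_{j+1}$ drawn from $(h_{\gamma_i}+\sum_{l\le j}\delta_{\zeta_l})/(b+j)$.

Given the past, the next listed point has law

$$\frac{(N-b+i)p_{\gamma_i}+h_{\gamma_i}+\sum_{l\le j}\delta_{\zeta_l}}{N+i+j}=\frac{\alpha_n+\sum_{l\le i}\delta_{\xi_l}+\sum_{l\le j}\delta_{\zeta_l}}{N+i+j}.$$

The merged list is thus a Pólya sequence, and its empirical measures converge weakly a.s. to some $D\sim\mathscr D_{\alpha_n}$ [2].

The choices between the two sequences form a two-colour Pólya urn that is independent of $(\tilde P,\xi_1,\xi_2,\dots)$. Hence $i/(i+j)\to B\sim\mathrm{Beta}(N-b,b)$, with $B$ independent of $\tilde P$. The empirical measure of the merged list dominates $i/(i+j)$ times that of $\xi_1,\dots,\xi_i$. In the limit, $D\ge B\tilde P$, which is (6). □

**Proof of Theorem 3.2.** Put $p=b/2$, $\kappa=|\alpha_n-\gamma|$ and $u=10^{-4}$. To separate coincident points, work on $\mathbb X\times\{0,\dots,n\}$, giving label $0$ to $\alpha$ and label $i$ to $\delta_{Y_i}$. The gauge ignores labels.

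Under a reference expectation $\mathbb E_0$, let $\mu$, $\nu$ and $\mu^\circ$ be independent. Here $\mu$ and $\nu$ are gamma measures with parameters $\gamma$ and $\alpha_n-\gamma$, and $\mu^\circ$ is distributed as $\tilde\mu_\gamma$ conditioned on $V(\tilde\mu_\gamma)\le nv$. Put $J=\mathbb E_0V(\mu+\nu)^{-p}$, and let $\mathbb Q$ have density $V(\mu+\nu)^{-p}/J$. Let $\lambda$ be the measure that gives $Y_i$ the weight $\min(\mu_i,\mu_i^\circ)$ for $i\in S$, where subscripts denote the masses of labels.

*Step 1: $\mathbb Q\{|\nu|\le\eta|\lambda|\}\ge0.7$.* Apply (6) with exponent $p$, and multiply it by an independent $\mathrm{Ga}(N)$ variable. This couples $\mu+\nu$, under $\mathbb Q$, with a gamma measure $\mu'$ of parameter $\alpha_n$, so that $\mu+\nu\le\mu'$ and $\mathbb E|\mu'-\mu-\nu|=p$. We take the coupling independent of $\mu^\circ$. By Markov's inequality, each of the bounds

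$$|\nu|\le10\kappa\le b/10,\qquad|\mu'-\mu-\nu|\le5b$$

fails with probability at most $0.1$.

Without the conditioning on $\mu^\circ$, the sum $\sum_S\min(\mu'_i,\mu^\circ_i)$ would be half of a $\mathrm{Ga}(|S|)$ variable, where $|S|\ge0.99n$. The conditioning multiplies probabilities by at most $\mathrm e^b$. So this sum is below $|S|/4$ with probability at most $\mathrm e^{b-0.19n}<0.1$. Outside the three exceptional events, $|\lambda|\ge|S|/4-5b\ge n/10$, and hence $|\nu|\le\eta|\lambda|$.

*Step 2: shrinking $\nu$.* Let $\mathcal E=\{|\nu|\le\eta|\lambda|,\ V(\mu+\nu)\ge nv/u\}$. Since $\lambda\le\mu^\circ$ and $\lambda\le\mu$, on $\mathcal E$ condition (4) gives

$$V(\mu^\circ+u\nu)\le2nv+2uV(\mu+\nu)\le4uV(\mu+\nu).$$

The law of $\mu^\circ$ has density at most $\mathrm e^b$ with respect to that of $\mu$. The law of $u\nu$ has density at most $u^{-\kappa}$ with respect to that of $\nu$, because only the $\mathrm{Ga}(\kappa)$ total mass is rescaled. Using $\kappa\le p/50$,

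$$\mathbb Q(\mathcal E)\le J^{-1}(4u)^p\,\mathbb E_0V(\mu^\circ+u\nu)^{-p}\le(4u)^p\mathrm e^bu^{-\kappa}\le(4\mathrm e^2u^{49/50})^p<0.1.$$

*Step 3: conclusion.* The first two steps give $\mathbb Q\{V(\mu+\nu)<nv/u\}\ge1/2$. Hence

$$J\le2(nv/u)^p\,\mathbb E_0V(\mu+\nu)^{-b}.$$

The ratio $J/\mathbb E_0V(\mu+\nu)^{-b}$ is the $p$th moment of $V(\mu+\nu)$ under the tilt $V^{-b}$. It equals $\mathbb ET^p\,\|V(\tilde P)\|_p^p$ with $T\sim\mathrm{Ga}(N-b)$. Since $\mathbb ET^p\ge(0.99n)^p$, the result follows. □

**Lemma A.2.** *Let $t\ge1$. Let $\psi$ be $1$-Lipschitz with $\psi(0)=0$ and $|\psi|\le\ell$, and put $s^2=\sup_gP_{\rm tr}(\psi(\bar g)^2)$. With probability at least $1-\mathrm e^{-t}/4$ over $\mathbf X$,*

$$\Bigl\|\sup_g|(D_n-P_{\rm tr})(\psi(\bar g))|\Bigr\|_{2t}\le C\bigl(R+s\sqrt{t/n}+\ell t/n\bigr).$$

**Proof.** Write $f=\psi(\bar g)$ and define

$$Z_1=\sup_f\Bigl|\sum_i(f(X_i)-P_{\rm tr}(f))\Bigr|,\quad Z_2=\sup_f\sum_if(X_i)^2,\quad Z_3=\mathbb E\Bigl[\sup_f\Bigl|\sum_i\varepsilon_iE_if(X_i)\Bigr|\Bigm|\mathbf X\Bigr].$$

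By (a), their expectations are at most $8nR$, $ns^2+16\ell nR$ and $4nR$.

Both $Z_2$ and $Z_3$ are monotone and subadditive in the set of indices, and a single index contributes at most $\ell^2$ and $\ell$ respectively. Apply (b) to $Z_1$, and apply (d) to the sets $\{Z_i\le2\mathbb EZ_i\}$ for $i=2,3$. With probability at least $1-\mathrm e^{-t}/4$, we get

$$Z_1+\sqrt{tZ_2}+Z_3\le C(nR+s\sqrt{nt}+\ell t).$$

The variable $T=\sum_iE_i$ is independent of $D_n$, satisfies $\|T\|_{2t}\ge n$, and

$$T\,(D_n-P_{\rm tr})(f)=\sum_i(f(X_i)-P_{\rm tr}(f))+\sum_i(E_i-1)f(X_i)-(T-n)P_{\rm tr}(f).$$

By (c) and symmetrization, the supremum of the second term has conditional $L^{2t}$ norm at most $C(Z_3+\sqrt{tZ_2}+\ell t)$. The third term contributes at most $C(\sqrt{nt}+t)\min(s,\ell)$. □

**Proof of Theorem 3.3.** Put $\rho=R+m_q\eta^{1-1/q}$ and $\ell=2\rho/\eta$. If $\rho=0$, every $\bar g$ vanishes $P_{\rm tr}$-a.s., and one argues with an arbitrary $\rho>0$ and lets $\rho\downarrow0$. By the Markov and Hölder inequalities,

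$$P_{\rm tr}(|\bar g|>\ell/2)\le\eta,\qquad P_{\rm tr}\bigl((|\bar g|-\ell)_+\bigr)\le\rho.\tag{8}$$

*Step 1: a deterministic inequality.* Let $Q$ be a probability measure with $z=\sup_gQ(|\bar g|>\ell)<1$. Let $I=[-\ell,\ell]$ and let $J$ be any compact interval. We have $(1-z)\,d(I,J)\le Q(d(\bar g,J))$. Integrating the first inequality of (7) over $\{|\bar g|>\ell\}$ gives

$$Q(d(\bar g,I))\le\frac{Q(d(\bar g,J))}{1-z}+z|J|.$$

Let $\psi_1$ be the projection onto $I$. Optimizing over $J$ yields

$$\sup_g|Q(\bar g)-Q(\psi_1(\bar g))|\le W(Q)\Bigl(\frac1{1-z}+\frac z\eta\Bigr).\tag{9}$$

We apply this with $Q=\tilde P$, and $z$ refers to $\tilde P$ from now on.

*Step 2: the clean sample.* Apply Lemma A.2 to $\psi_1$ and to $\psi_2(y)=\min\{\ell/2,(|y|-\ell/2)_+\}$.

For $\psi_1$, (8) gives $|P_{\rm tr}(\psi_1(\bar g))|\le\rho$. Also, $s\le m_2$ if $q\ge2$, and $s^2\le m_q^q\ell^{2-q}\le\eta\ell^2$ if $q<2$.

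For $\psi_2$, we have $P_{\rm tr}(\psi_2(\bar g))\le\eta\ell$, $s^2\le\eta\ell^2$ and $\mathbb 1\{|y|>\ell\}\le2\psi_2(y)/\ell$.

Since $t/n\le\eta$, with probability at least $1-\mathrm e^{-t}/2$,

$$\Bigl\|\sup_g|D_n(\psi_1(\bar g))|\Bigr\|_{2t}\le Cr_q,\qquad\Bigl\|\sup_gD_n(|\bar g|>\ell)\Bigr\|_{2t}\le C\eta.\tag{10}$$

These constants do not depend on $c$. Fix such an $\mathbf X$ and any $k$-corruption.

*Step 3: coupling.* Couple $\tilde P$ with $D$ by (6). Couple $D$ with $D_n$ by using the same exponential weights at the unaltered indices. If $k'\le k$ indices were altered, the total variation distance $\Delta$ between $\tilde P$ and $D_n$ is at most a sum of three beta variables. Their parameters are $(b,N-b)$, $(a+k',n-k')$ and $(k',n-k')$.

A $\mathrm{Beta}(x,y)$ variable has $L^p$ norm at most $(x+p)/(x+y)$. So $\|\Delta\|_{2t}\le C\eta$, and (10) gives

$$\Bigl\|\sup_g|\tilde P(\psi_1(\bar g))|\Bigr\|_{2t}\le Cr_q+2\ell\|\Delta\|_{2t}\le Cr_q,\qquad\|z\|_{2t}\le C\eta.\tag{11}$$

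*Step 4: negative moments.* By (10) and Jensen's inequality, $\sup_gP_n(|\bar g|>\ell)\le C\eta$. If $c$ is small enough, then for every $g$ at least $n/2$ indices satisfy $|\bar g(Y_i)|\le\ell$. Hence $1-z\ge\min_A\tilde P(A)$, where $A$ ranges over the at most $2^n$ sets $\{Y_i:i\in S\}$ with $|S|\ge n/2$.

Fix such an $A$ and let $x=\alpha_n(A)\ge n/2$. We may assume $x<N$, since otherwise $\tilde P(A)=1$. Given the normalized restrictions $P',P''$ of $\tilde P$ to $A$ and $A^c$, the variable $w=\tilde P(A)$ has density proportional to

$$w^{x-b-1}(1-w)^{N-x-1}\,V\Bigl(P'+\frac{1-w}{w}P''\Bigr)^{-b}.$$

The last factor is nondecreasing in $w$, so $w$ stochastically dominates $\mathrm{Beta}(x-b,N-x)$. With $h=\lfloor n/4\rfloor$, this gives $\mathbb Ew^{-h}\le(N/(n/4-b))^h\le5^h$. Summing over $A$,

$$\|(1-z)^{-1}\|_{h}\le5\cdot2^{n/h}\le160.\tag{12}$$

Since $h\ge2t$, the theorem follows from (9), (11), (12) and the Cauchy–Schwarz inequality. □

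**Lemma A.3.** *Assume (5). Let $V$ be $\eta$-stable, and let $U\ge V$ be measurable, monotone and subadditive on $\mathbb M$. Suppose that, jointly over $\mathbf X$ and the $E_i$,*

$$\mathbb P\Bigl\{U\Bigl(\sum_{i\le n}E_i\delta_{X_i}\Bigr)\le nv\Bigr\}\ge\tfrac12\mathrm e^{-cb}.\tag{13}$$

*Suppose also that either $a\le cb$ and $v'=0$, or $\mathbb P\{U(\tilde\mu_\alpha)\le nv'\}\ge1/2$. With probability at least $1-\mathrm e^{-t}/2$, every $k$-corruption satisfies $\|V(\tilde P)\|_{b/2}\le C(v+v')$.*

**Proof.** Put $\pi=\mathrm e^{-cb}/4$. Let $A$ be the set of samples for which the event in (13) has conditional probability at least $\pi$. Then $A$ has probability at least $\pi$.

Apply (d) with $j=\lceil10cb\rceil$. Since $cb\ge t\ge1$, we have $\pi^{-2}2^{-j}\le\mathrm e^{-t}/2$. Outside the exceptional event, there are disjoint sets $S_1,S_2$, together omitting at most $10cb$ indices, on each of which $\mathbf X$ agrees with a point of $A$. Delete the altered indices from them, and call the resulting union $S$.

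The weights on the two parts are independent. By monotonicity and subadditivity,

$$\mathbb P\Bigl\{U\Bigl(\sum_{i\in S}E_i\delta_{Y_i}\Bigr)\le2nv\Bigm|\mathbf X,\mathbf Y\Bigr\}\ge\pi^2\ge2\mathrm e^{-b}.$$

Now apply Theorem 3.2, with $\gamma=\sum_S\delta_{Y_i}$ in the first case and $\gamma=\alpha+\sum_S\delta_{Y_i}$ in the second. In both cases $|\alpha_n-\gamma|\le12cb\le b/100$. □

**Proof of Theorem 4.1.** We verify (13) for $U(\mu)=\tau^2|\mu|+\sup_g\mu(\bar g^2)$. Subsamples with a small covariance were constructed in [9], with a logarithmic loss. We use instead a determinant argument, in the spirit of [19].

*Step 1: a small ball bound.* Let $w_1,\dots,w_L$ be independent nonnegative integrable weights, and let $M(w)=\sum_lw_l\,z_l\otimes z_l$ for fixed vectors $z_l$. We claim that if $\bar M=\mathbb EM(w)$ has norm at most $1/2$, then

$$\mathbb P\{\|M(w)\|\le1\}\ge\det(\mathrm{Id}-\bar M)\ge\mathrm e^{-2\operatorname{tr}\bar M}.\tag{14}$$

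Consider $\Phi(w)=\det(\mathrm{Id}-M(w))\,\mathbb 1\{\|M(w)\|<1\}$, which takes values in $[0,1]$. Fix all weights but $w_l$, and let $M_0$ be the sum of the other terms. Then either $\Phi$ vanishes identically, or

$$\Phi=\det(\mathrm{Id}-M_0)\bigl(1-w_l\langle z_l,(\mathrm{Id}-M_0)^{-1}z_l\rangle\bigr)_+.$$

So $\Phi$ is convex in each weight separately. Jensen's inequality, applied one coordinate at a time, gives $\mathbb E\Phi(w)\ge\Phi(\mathbb Ew)$. Together with $1-x\ge\mathrm e^{-2x}$ on $[0,1/2]$, this proves (14).

*Step 2: Poissonization.* Put $Z_i=\sqrt{E_i}\,(X_i-m)$, so that $\mathbb E\,Z_i\otimes Z_i=\Sigma$. Let $K$ be an independent Poisson variable with mean $2n$, and set

$$\Lambda=4n\Bigl(\|\Sigma\|+\frac{\operatorname{tr}\Sigma}{cb}\Bigr).$$

We claim that

$$\mathbb P\Bigl\{\Bigl\|\sum_{i\le K}Z_i\otimes Z_i\Bigr\|\le\Lambda\Bigr\}\ge\mathrm e^{-cb}.\tag{15}$$

This is trivial if $\Sigma=0$. For a finitely valued vector whose second moment operator is dominated by $\Sigma$, the multiplicities of the values are independent Poisson variables, and (15) follows from (14) after scaling by $\Lambda$.

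In general, replace $Z_i$ by its conditional expectations along finite $\sigma$-fields that increase to $\sigma(Z_i)$. Their second moment operators are dominated by $\Sigma$, and they converge a.s. to $Z_i$. The condition in (15) is closed, so the bound passes to the limit.

Each of the events $\{K<n\}$ and $\{\sum_{i\le n}E_i>2n\}$ has probability at most $\mathrm e^{-0.3n}$. Therefore (13) holds with $v=2\tau^2+\Lambda/n$.

*Step 3: conclusion.* For $J=[\kappa-x,\kappa+x]$ we have $d(y,J)\le(y-\kappa)^2/(4x)$. Optimizing over $\kappa$ and $x$ shows that, for every probability measure $P$,

$$W(P)\le\sqrt{2\eta V_2(P)}.\tag{16}$$

By Lemma A.3, with probability at least $1-\mathrm e^{-t}/2$,

$$\|W(\tilde P)\|_{2t}^2\le C\eta v\le C\Bigl(\eta(\tau^2+\|\Sigma\|)+\frac{\operatorname{tr}\Sigma}n\Bigr).$$

Finally, $R\le\sqrt{2\operatorname{tr}\Sigma/n}$ and $m_2^2=\|\Sigma\|$. Theorem 3.3 with $q=2$ completes the proof. □

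**Proof of Theorem 4.2.** With $\rho$ and $\ell$ as in the proof of Theorem 3.3, put

$$U(\mu)=(\tau+2\eta\ell)|\mu|+\sup_g\mu\bigl((|\bar g|-\ell)_+\bigr).$$

This functional is monotone and subadditive. It dominates $V_1$, as one sees by taking intervals of length $2\ell$ centred at $P_{\rm tr}(g)$. By (a) and (8),

$$\mathbb E\,U\Bigl(\sum_iE_i\delta_{X_i}\Bigr)\le n(\tau+5\rho+8R).$$

Markov's inequality gives (13) with $v=C(\tau+\rho)$. Since $W\le V_1$, the result follows from Lemma A.3 and Theorem 3.3. □

**Proof of Proposition 4.1.** For these priors the weights are independent of the i.i.d. locations. Given $n$ distinct observations, the predictive law is therefore $w_nP_0+(1-w_n)P_n$, where $w_n$ does not depend on their values. The Bayes estimate of the mean is $(1-w_n)\bar X$.

If $w_n\ge1/2$, take $P_{\rm tr}$ uniform on $[3/4,1]$. The error is then at least $3/8$.

If $w_n<1/2$, we use the example of [5]. Let $\xi$ equal $\pm\sqrt{n/(4\delta)}$ with probability $\delta/n$ each, and $0$ otherwise. Let $X$ be $\xi$ plus an independent uniform variable on $[-\epsilon,\epsilon]$, where $\epsilon=\frac14\min\{1,(n\delta)^{-1/2}\}$. Then $X$ is non-atomic and centred, with $\mathbb EX^2\le1$. With probability at least $2\delta(1-2\delta)\ge\delta$, exactly one $\xi_i$ is nonzero. On this event $|\bar X|\ge\frac14(n\delta)^{-1/2}$, and the error is at least half of this. □

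**Proof of Proposition 4.2.** Comparing Laplace functionals shows that the extended gamma measure has density proportional to $\mathrm e^{|\mu|-\mu(\beta)}$ with respect to $\tilde\mu_\alpha$; see [29]. Integrating out the total mass, its normalization has density proportional to $P(\beta)^{-a}$ with respect to $\mathscr D_\alpha$. The prior is thus $\Pi_{\alpha,a}$, with the linear gauge $V(\mu)=\mu(\beta)$.

By Markov's inequality, Lemma A.3 applies with $U=V$, $v=2P_{\rm tr}(\beta)$ and $v'=2(a/n)P_0(\beta)$. For $\mathcal G=\{g\}$ we have $V_2\le V$, $m_2^2\le P_{\rm tr}(g^2)$ and $R\le m_2\sqrt{2/n}$. Conclude by (16) and Theorem 3.3 with $q=2$. □

**Proof of Theorem 4.3.** For a Donsker class, the conditional law of $\sqrt n(D_n-P_n)$ converges weakly in probability to the Brownian bridge [25]. Also, $\mathbb E[D_n\mid\mathbf X]=P_n$. Both assertions therefore follow once we have a coupling with

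$$\|d_{\mathcal G}(\tilde P,D_n)\|_1=o_P(n^{-1/2}).\tag{17}$$

Use the coupling from Step 3 of the proof of Theorem 3.3, and put $\bar F=\sup_g|\bar g|$.

(i) Let $H=D-B\tilde P$. Then $d_{\mathcal G}(\tilde P,D)\le(1-B)\tilde P(\bar F)+H(\bar F)$. By Theorem 3.1, the first term has conditional expectation at most $b\,\alpha_n(\bar F)/(N(N-b))=O_P(1/n)$.

The mean measure of $H$ is $h_{\alpha_n}/N$, where $h_{\alpha_n}\le\alpha_n$ has mass $b$. The second term thus has conditional expectation at most

$$\frac{\alpha(\bar F)+b\max_i\bar F(X_i)}N=o_P(n^{-1/2}),$$

because $P_{\rm tr}(\bar F^2)<\infty$. Finally, $\|d_{\mathcal G}(D,D_n)\|_1\le(a/N)(P_0(\bar F)+P_n(\bar F))=O_P(1/n)$. This proves (17).

(ii) Let $\ell$ be the smallest nonnegative number with $P_{\rm tr}(\bar F>\ell)\le\eta$. Since $\bar F\in L^q$ and $\eta\to0$, we have $\ell=o(\eta^{-1/q})$. By Hölder's inequality, $P_{\rm tr}((\bar F-\ell)_+)=o(\eta^{1-1/q})$. The assumption on $b_n$ means that $\eta^{1-1/q}=O(n^{-1/2})$. Hence

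$$v:=2\bigl\{\tau_n+2\eta\ell+P_n((\bar F-\ell)_+)\bigr\}=o_P(n^{-1/2}).$$

Let $S$ be the set of unaltered indices and $\gamma=\sum_S\delta_{Y_i}$. Then $\mathbb E\,V_1(\tilde\mu_\gamma)\le nv/2$, so Markov's inequality and Theorem 3.2 give $\|W(\tilde P)\|_2\le Cv$.

The number $K$ of indices with $\bar F(X_i)>\ell$ is $O_P(b_n)$. Since $z\le D_n(\bar F>\ell)+\Delta$, we get $\|z\|_2=O_P(\eta)$. The bound (12) holds whenever $K+k_n\le n/2$, an event whose probability tends to one. By (9),

$$d_{\mathcal G}(\tilde P,D_n)\le W(\tilde P)\Bigl(\frac1{1-z}+\frac z\eta\Bigr)+2\ell\Delta+D_n\bigl((\bar F-\ell)_+\bigr).$$

Taking conditional expectations gives (17), uniformly over the corruptions. □
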